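\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}

\title{The types of binary irreducible affine vector space partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimension distributions of the irreducible partitions of $\AG(d,2)$ into affine subspaces, for all $d\ge 3$. Apart from the packing condition there are two requirements: no part is a point, and for no $k<d$ do the parts of dimension less than $k$ cover exactly $2^k$ points. Every such distribution with at least $2d-3$ parts is attained by a partition that is also tight, and the bound $2d-3$ is best possible for every $d\ge4$. The classification was previously known only for $d\le 6$, with the help of a computer.
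\end{abstract}

\section{Introduction}

An \emph{affine vector space partition}, or \emph{avsp}, of $\AG(d,q)$ is a partition of its points into proper affine subspaces. Its \emph{type} records the number of parts of each dimension. Deciding which types occur is the basic problem for vector space partitions of projective spaces, see the survey \cite{Heden}. The affine version was posed by Bamberg, Filmus, Ihringer, and Kurz \cite{BFIK}. They showed that without further assumptions every type with the right number of points occurs. They therefore required an avsp to be \emph{irreducible}, meaning that no proper subfamily of two or more parts has an affine subspace as its union, and \emph{tight}, meaning that no nonzero translation fixes every part. For $q=2$ they listed the types of tight irreducible avsps up to $d=6$. Many of their examples, and some of their exclusions, come from integer linear programming.

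The same two conditions have been studied for partitions of the Boolean cube into subcubes, or hitting formulas \cite{KZ,PS,FHK}. In that setting the minimum size was recently determined \cite{MinMax}. Tight partitions with parts of equal dimension were introduced by Agievich \cite{Agievich} in connection with bent functions. For irreducible avsps in arbitrary dimension, the results we know concern particular families of types. Examples with about $3d/2$ parts are given in \cite{BFIK,FHK}, and Akman and Sissokho \cite{AS} construct, over every finite field, tight irreducible avsps whose parts all have a given dimension $k$ with $1\le k<d/2$.

Here we treat all types over $\F_2$ at once. In the projective notation of \cite{BFIK}, let $n=d+1\ge4$ and let $m_i$ be the number of parts with $2^{i-1}$ points. We prove that an irreducible avsp of type $(n-1)^{m_{n-1}}\dots1^{m_1}$ exists if and only if
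\[
 \sum_{i=1}^{n-1}m_i2^{i-1}=2^{n-1},\qquad m_1=0,\qquad
 \sum_{i=1}^{k}m_i2^{i-1}\ne 2^k\quad\text{for }1\le k\le n-2 .
\]
If in addition $\sum_i m_i\ge 2n-5$, then there is a tight irreducible one. This fails for $2n-6$ in place of $2n-5$, for every $n\ge5$. The constructions are explicit and use no computer. They produce every type in the lists of \cite{BFIK}. For tight avsps with fewer than $2n-5$ parts our results are partial; in particular we do not determine the minimum size.

Section~\ref{sec_prelim} fixes the notation and derives the necessary conditions. In Section~\ref{sec_irred} we realize every remaining type in the smallest possible dimension, which is the main step. In Section~\ref{sec_tight} we raise the dimension while keeping the type, and show that the resulting threshold is sharp. Section~\ref{sec_min} improves the upper bound of \cite{BFIK} on the minimum size and completes the classification for $d=7$. Open problems are collected in Section~\ref{sec_concl}.

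\section{Preliminaries and necessary conditions}\label{sec_prelim}

A \emph{flat} is a nonempty affine subspace of $V=\F_2^d$. For a flat $F$ we write $D(F)$ for its direction space and $L(F)$ for the space of linear forms that are constant on $F$. Flats are \emph{parallel} if their direction spaces are equal. The union of two disjoint flats is a flat if and only if they are parallel.

Let $\cA$ be an avsp of $V$. The \emph{level} of a part is its codimension. A flat is \emph{closed} if it is a union of parts. Thus $\cA$ is irreducible if the only closed flats are the parts and $V$, and it is tight if $\bigcap_{U\in\cA}D(U)=0$.

We write the type of $\cA$ as $(t_1,\dots,t_h)$, where $t_c$ is the number of parts of level $c$ and $t_h>0$. This notation does not depend on $d$. For $h=1$ we have two parallel hyperplanes, which are irreducible and are tight only for $d=1$. From now on $h\ge2$. Put
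\[
 w_0=1,\qquad w_c=2w_{c-1}-t_c\quad(1\le c\le h).
\]
The parts of level greater than $c$ cover exactly $w_c2^{d-c}$ points. The \emph{packing condition} is $w_h=0$, and we assume it of every type. A type is determined by $(w_1,\dots,w_{h-1})$, and its \emph{size} is
\begin{equation}\label{eq_size}
 r=\sum_{c=1}^h t_c=2+\sum_{c=1}^{h-1}w_c .
\end{equation}

\begin{definition}
A type is \emph{admissible} if $w_c\ge2$ for all $1\le c\le h-1$.
\end{definition}

In an admissible type we have $t_1=0$ and $w_1=2$.

\begin{lemma}\label{lem_nec}
The type of an irreducible avsp of $\AG(d,2)$ is admissible, and $h\le d-1$.
\end{lemma}
\begin{proof}
Let $1\le c<h$. Then $w_c\ge1$. The union $R$ of the parts of level greater than $c$ is the complement of a disjoint union of flats of codimension at most $c$. Hence its indicator function is a polynomial over $\F_2$ of degree at most $c$. Such a polynomial with exactly $2^{d-c}$ nonzero values is the indicator function of a flat; this is the description of the minimum weight words of the Reed--Muller codes \cite[Chapter~13]{MS}. So if $w_c=1$, then $R$ is a proper closed flat containing at least two parts.

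If $h=d$, then the $t_h=2w_{h-1}\ge2$ parts of level $h$ are points, and two of them form a proper closed flat.
\end{proof}

For example, the restrictions $m_{n-1}\ne1$ and $m_{n-2}\ne3$ and the exclusion of tails of size two, all found in \cite{BFIK}, are the cases $c=1$, $c=2$, and $c=h-1$.

The next lemma is an affine counterpart of a parity argument of Kisielewicz, see \cite[Section~2.2]{FHK}. It is also closely related to the divisibility of tails in \cite[Section~2]{BFIK}.

\begin{lemma}\label{lem_parity}
Let $F$ be a closed flat of an avsp.
\begin{enumerate}
\item[(a)] Let $\ell\notin L(F)$ be a linear form. Among the parts in $F$ on which $\ell$ is constant, an even number have the greatest level.
\item[(b)] If $F$ contains at least two parts and no two of them are parallel, then at least four parts in $F$ have the same level.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0=\sum_{x\in F}(-1)^{\ell(x)}=\sum_U\pm\#U$, where $U$ runs over the parts in $F$ on which $\ell$ is constant. All $\#U$ are powers of two, which gives (a).

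For (b), counting points shows that the number of parts of greatest level in $F$ is even. Suppose that there are just two, $U$ and $U'$. By (a) we have $L(U)\setminus L(F)\subseteq L(U')$. The left side spans $L(U)$, so $U$ and $U'$ are parallel, a contradiction.
\end{proof}

\begin{definition}
A \emph{skew pair} consists of two disjoint flats $P,T$ of the same dimension $j\ge1$ such that $K=D(P)\cap D(T)$ has dimension $j-1$.
\end{definition}

In $V/K$ a skew pair becomes two disjoint lines that are not parallel, so it covers four affinely independent points. There are two other ways to divide these points into two lines. Each gives a new skew pair with union $P\cup T$, which we call a \emph{flip} of $(P,T)$. Both members of a flip contain half of $P$ and half of $T$. A similar exchange for subcubes is used in \cite{KZ,FHK}.

We call an avsp \emph{paired} if, for every $c$, its parts of level $c$ include $\lfloor t_c/2\rfloor$ disjoint skew pairs.

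\section{Classification of irreducible avsps}\label{sec_irred}

\begin{theorem}\label{thm_min_dim}
Every admissible type $(t_1,\dots,t_h)$ is attained by a paired tight irreducible avsp of $\AG(h+1,2)$.
\end{theorem}

The proof has three steps. We first subdivide a skew pair into smaller flats without creating closed flats. Then we divide the space into a short list of skew pairs and single parts, and subdivide each pair. Finally we make the remaining choices so as to exclude closed flats that meet the first pair.

\subsection{Filling a skew pair}

Let $(P,T)$ be a skew pair of dimension $j$. Choose linearly independent vectors $b_0,\dots,b_j$ with
\[
 D(P)=\langle b_0,\dots,b_{j-1}\rangle,\qquad D(T)=\langle b_1,\dots,b_j\rangle,
\]
and an affine bijection $\varphi\colon P\to T$ whose linear part maps $b_i$ to $b_{i+1}$. For $0\le i\le j-1$, a \emph{cell of depth $i$} is a coset $S\subseteq P$ of $\langle b_i,\dots,b_{j-1}\rangle$. Its image $\varphi(S)$ is a coset of $\langle b_{i+1},\dots,b_j\rangle$, so $(S,\varphi(S))$ is a skew pair of dimension $j-i$.

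To form a \emph{filling} of $(P,T)$, partition $P$ into cells, called the \emph{chosen} cells, and take one flip of $(S,\varphi(S))$ for each chosen cell $S$. The resulting flats partition $P\cup T$. If $S$ has depth $i$, we call $b_i$ the \emph{pivot} of the two flats in its flip.

\begin{lemma}\label{lem_fill}
Let $F$ be a closed flat of an avsp that contains a filling of $(P,T)$.
\begin{enumerate}
\item[(a)] We have $\#(F\cap P)=\#(F\cap T)$.
\item[(b)] If $F\subseteq P\cup T$, then $F$ is a part.
\item[(c)] If $F$ contains a part of the filling whose pivot lies in $D(F)$, then $F\supseteq P\cup T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a cell \emph{whole} if it is a union of chosen cells. For a whole cell $S$, every part that meets $S\cup\varphi(S)$ has half of its points in $S$ and the other half in $\varphi(S)$. Taking $S=P$ gives (a).

In (b), the flats $F\cap P$ and $F\cap T$ have union $F$, so they have the same direction space $D$. Let $S$ be the smallest whole cell containing $F\cap P$, and let $i$ be its depth. Since $F\cap T\subseteq\varphi(S)$, we get
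\[
 D\le D(S)\cap D(\varphi(S))=\langle b_{i+1},\dots,b_{j-1}\rangle .
\]
Thus $F\cap P$ lies in one of the two cosets of this space in $S$. By minimality $S$ is a chosen cell, and $F$ is one of the two parts of its flip.

In (c), the given part together with its pivot shows that $F$ contains a chosen cell. Suppose that $F$ contains a whole cell $S$ of depth $i$. Then $\varphi(S)\subseteq F$, and so $b_i,\dots,b_j\in D(F)$. If $i>0$, let $S^+\supset S$ be the cell of depth $i-1$. It is whole, and $\varphi(S^+)$ is a coset of $\langle b_i,\dots,b_j\rangle$ that meets $F$. Hence $\varphi(S^+)\subseteq F$, and therefore $S^+\subseteq F$. Repeating this, we reach $P$.
\end{proof}

We will often use (a) and (b) in the following form:
\begin{equation}\label{eq_half}
 \text{if exactly half of $F$ lies in $P$, or exactly half in $T$, then $F$ is a part.}
\end{equation}

\subsection{The construction}\label{subsec_constr}

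Fix an admissible type. Let $V=\F_2^{h+1}$ have basis $e_0,\dots,e_h$ and coordinates $x_0,\dots,x_h$. Put $H_b=\{x_0=b\}$ and $E_c=\langle e_{c+1},\dots,e_h\rangle$. A \emph{$c$-point} is a coset of $E_c$. A \emph{$c$-line} is a union of two $c$-points, and so is a flat of codimension $c$. All our parts of level $c$ will be $c$-lines.

There are two ways in which we divide a $(c-1)$-line $M$ into two $c$-lines. We can take its two $(c-1)$-points. Or we can choose $v\in D(M)\setminus E_{c-1}$ and \emph{cut $M$ along $v$}, that is, take the two cosets of $E_c+\langle v\rangle$ in $M$.

For $1\le c\le h$ let $u_c\in\{2,3\}$ have the parity of $w_c$, which is also the parity of $t_c$. Then $u_1=u_h=2$, and admissibility says that
\begin{equation}\label{eq_uw}
 u_c\le w_c\qquad\text{for }1\le c<h .
\end{equation}
We construct sets $V=R_1\supset R_2\supset\dots\supset R_h$. The set $R_c$ is a disjoint union of $u_c$ many $c$-lines, on each of which $x_0$ is constant. For $c=1$ these are $H_0$ and $H_1$. For $c\ge2$ they form a skew pair if $u_c=2$, and they are three $(c-1)$-points if $u_c=3$.

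Step $c$, for $2\le c\le h$, divides $R_{c-1}$ into $R_c$, some skew pairs, and possibly one further $c$-line, called a \emph{single}. If $u_{c-1}=2$, denote the lines of $R_{c-1}$ by $M,M'$, and let $P,P^*$ be the $(c-1)$-points of $M$. If $u_{c-1}=3$, denote them by $Q_1,Q_2,Q_3$ in such a way that $x_0$ has the same value on $Q_1$ and $Q_3$, and let $P,P^*$ be the $(c-1)$-points of $Q_1$. We proceed according to $(u_{c-1},u_c)$.
\begin{itemize}
\item[$(2,2)$] Cut $M'=T\cup T^*$ along a vector $v$. Take the pair $(P,T)$ and $R_c=P^*\cup T^*$.
\item[$(2,3)$] Take the single $P$ and $R_c=P^*\cup M'$.
\item[$(3,3)$] Cut $Q_2=T\cup T^*$ along a vector $v$. Take the pair $(P,T)$, the single $T^*$, and $R_c=P^*\cup Q_3$.
\item[$(3,2)$] Cut $Q_2=T\cup T^*$ along a vector $v$, and cut $Q_3=N\cup N^*$ along $v+e_c$. Take the pairs $(P,T)$ and $(P^*,N)$, and $R_c=T^*\cup N^*$.
\end{itemize}
In each case $R_c$ has the required form. The singles and the two lines of $R_h$ become parts. There is a single of level $c$ exactly when $t_c$ is odd.

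It remains to fill the pairs, using $\lfloor t_c/2\rfloor$ flips of level $c$ for $c<h$ and $t_h/2-1$ flips of level $h$. Represent a flip of level $c$, and likewise a pair from step $c$, by an interval of length $2^{1-c}$. This is the proportion of $V$ that it covers. Lay the intervals of the flips end to end from $0$, in order of nonincreasing length, and do the same for the pairs. The two rows have the same total length, and all intervals are dyadic. By \eqref{eq_uw}, the pairs from steps at most $c$ extend at least as far as the flips of level at most $c$. Hence the interval of a flip of level $c$ lies inside the interval of one pair from a step at most $c$. We assign the flip to that pair.

For a pair from step $c$ we use the basis $(e_c,\dots,e_h,v)$, where $v$ is the vector along which its second member was cut. The dyadic subdivision of its interval gives a partition of its first member into cells of the required depths, and hence a filling. A part of level $c'$ in this filling is a $c'$-line with pivot $e_{c'}$.

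We have obtained a paired avsp of the given type. It is tight, because the two parts in $R_h$ are lines with different directions. The next lemma holds however the choices above are made.

\begin{lemma}\label{lem_inner}
Every closed flat contained in $R_2$ is a part.
\end{lemma}
\begin{proof}
We prove the statement for $R_h,R_{h-1},\dots,R_2$ in turn. It is clear for $R_h$. Let $3\le c\le h$ and assume it for $R_c$. If $c<h$, then all parts in $R_c$ have level greater than $c$, so
\begin{equation}\label{eq_nobig}
 R_c\text{ contains no closed flat of codimension }c .
\end{equation}
In particular \eqref{eq_nobig} holds when $u_c=3$.

Let $F\subseteq R_{c-1}$ be a closed flat with $F\not\subseteq R_c$. If $u_{c-1}=2$, then $R_{c-1}$ consists of four affinely independent cosets of $E_{c-1}$. If $u_{c-1}=3$, it consists of the three cosets $Q_i$ of $E_{c-2}$. In either case $F$ meets at most two of these cosets, and if it meets two, then each contains half of $F$. Also, if $F$ meets one member of a pair, then it meets both.

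\emph{Case $(2,2)$.} The flat $F$ meets $P$ and $T$. So half of it lies in $P$, and \eqref{eq_half} applies.

\emph{Case $(2,3)$.} We have $P\subseteq F$. If $F\ne P$, then $F\setminus P$ contradicts \eqref{eq_nobig}.

\emph{Case $(3,2)$.} Suppose that $F$ meets $P$ and $T$; the other pair is treated in the same way. Then $F$ misses $Q_3$, hence $N$, hence $P^*$. Thus $F\cap P=F\cap Q_1$ is half of $F$, and \eqref{eq_half} applies.

\emph{Case $(3,3)$.} If $F$ misses $T^*$, then it meets $P$ and $T$. So $F\cap T=F\cap Q_2$ is half of $F$, and \eqref{eq_half} applies. Now let $F\supsetneq T^*$. If $F$ misses $P\cup T$, then $F\setminus T^*$ contradicts \eqref{eq_nobig}. Otherwise $F$ contains $Q_2$ and meets $Q_1$, so $F=Q_1\cup Q_2$. Then $P^*=F\setminus(P\cup T\cup T^*)$ is closed, again contradicting \eqref{eq_nobig}.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem~\ref{thm_min_dim}]
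Suppose first that $t_2$ is odd. Then $V\setminus R_2$ is a single $P$ of level $2$. By Lemma~\ref{lem_inner}, a closed flat other than $V$ and the parts would be a hyperplane $F\supset P$. But then $F\setminus P$ would be a closed flat of codimension $2$ in $R_2$, whereas all parts in $R_2$ have greater level. So the avsp is irreducible.

Now let $t_2$ be even. Step $2$ produces a pair, which we denote by $(P_2,T_2)$. Its union $Z=V\setminus R_2$ affinely spans $V$. Let $g\ge2$ be the greatest level of a flip assigned to this pair. All flips assigned to other pairs have level at least $g$.

\emph{The choices.} Take an irreducible polynomial $X^g+\sum_{k=1}^g a_kX^{k-1}$ over $\F_2$. It has no root in $\F_2$, so $a_1=1$ and $a_2+\dots+a_g=1$. Put
\[
 a=\sum_{k=1}^g a_ke_k,\qquad \mu=x_2+\dots+x_g,
\]
so that $\mu(a)=\mu(e_g)=1$. Define affine bijections $\varphi\colon H_0\to H_1$ and $\alpha\colon H_0/E_g\to H_1/E_g$ by
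\[
 \varphi(x)=e_0+\sum_{k=1}^{h-1}x_ke_{k+1}+x_ha,\qquad
 \alpha(x)=e_0+\sum_{k=1}^{g-1}x_ke_{k+1}+x_ga .
\]
The linear part of $\alpha$ is the companion matrix of our polynomial. So its only invariant subspaces are $0$ and $E_0/E_g$. Direct calculation gives
\begin{equation}\label{eq_mu}
 \mu(x+\alpha(x))=x_1 .
\end{equation}

In step $2$ take $M=H_0$, $P_2=\{x_0=0,x_1=1\}$, and $T_2=\varphi(P_2)$. If $h\ge3$, then in step $3$ take $M=H_0\setminus P_2$, and denote by $P_3$ the $2$-point in the role of $P$. Either $P_3$ is a single, or it belongs to a pair, and in that case we take $\varphi(P_3)$ as its partner. Both of these pairs arise by cutting along $a$, and we fill them using the restriction of $\varphi$. If $S$ is a chosen cell of codimension $g$ in one of them, then $\alpha$ maps the two $g$-points of $S$ to those of $\varphi(S)$. We take the flip that joins each $g$-point $x$ of $S$ to $\alpha(x)$.

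Consider any other pair, from a step $c\le g$, whose two members have different values of $x_0$. By our labelling of the $Q_i$, it is not the second pair of a step of kind $(3,2)$. So its cutting vector $v$ can be chosen freely. Adding $e_g\in E_{c-1}$ if necessary, we arrange that $\mu(v)=1$. For a chosen cell of codimension $g$, the two possible flips have directions
\[
 \{\delta,\ \delta+e_g+v\}\qquad\text{and}\qquad\{\delta+e_g,\ \delta+v\}
\]
modulo $E_g$, for some $\delta$. We take the one on whose directions $\mu$ vanishes. All remaining choices are arbitrary.

With these choices,
\begin{equation}\label{eq_nopar}
 \text{no part in $Z$ is parallel to a part in $R_2$.}
\end{equation}
Indeed, a part in $Z$ has level at most $g$, and $x_0$ is not constant on it. A part in $R_2$ on which $x_0$ is not constant belongs to a filling, so it has level at least $g$. If both have level $g$, then by \eqref{eq_mu} and our choices $\mu$ is constant on the second part but not on the first.

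\emph{Closed flats.} By Lemmas~\ref{lem_fill}(b) and~\ref{lem_inner}, it suffices to show that a closed flat $F$ that meets both $Z$ and $R_2$ equals $V$. The flats $F_b=F\cap H_b$ are nonempty and have a common direction space $D$. Recall that $P_2$ and $T_2$ are hyperplanes of $H_0$ and $H_1$. The sets $F\cap P_2$ and $F\cap T_2$ have the same size, and $F\not\subseteq Z$, so they are halves of $F_0$ and $F_1$. In particular, $F\cap P_2$ and $F_0\setminus P_2$ are both cosets of $D\cap E_1$.

Suppose that $D\cap E_1\le E_2$. Since $E_2\le D(T_2)$, comparing dimensions gives $D\cap E_1=D\cap D(T_2)$. Hence $F\cap Z$ is a flat, and $F\setminus Z$ is a parallel flat. Both are closed, so both are parts by Lemmas~\ref{lem_fill}(b) and~\ref{lem_inner}. This contradicts \eqref{eq_nopar}. Therefore $D\cap E_1\not\le E_2$.

If $E_2\le D$, it follows that $E_1\le D$. Then $D$ contains all pivots, so $F\supseteq Z$ by Lemma~\ref{lem_fill}(c), and $F=V$.

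Finally suppose that $E_2\not\le D$, so that $h\ge3$ and $P_3\not\subseteq F$. The coordinate $x_2$ is not constant on $F_0\setminus P_2$, so $F$ meets $P_3$. Thus $P_3$ is not a single, and $F$ contains a part $Y$ of the filling of $(P_3,\varphi(P_3))$. By Lemma~\ref{lem_fill}(c), the pivot of $Y$ is not in $D(F)$. This pivot lies in the direction space of every part of smaller level than $Y$, so $F$ contains no such part. Since $Y$ has level at least $g$, it follows that $Y$ and all parts in $F\cap Z$ have level exactly $g$.

Consequently $E_g\le D$, and $\alpha$ maps into $F_1/E_g$ both $(F\cap P_2)/E_g$ and the $g$-point $Y\cap P_3$. These affinely span $F_0/E_g$. Hence $D/E_g$ is a nonzero subspace that is invariant under the linear part of $\alpha$. So $D=E_0$, contrary to $E_2\not\le D$.
\end{proof}

Multiplying all parts by $\F_2^{d-h-1}$ preserves the type and irreducibility. Together with Lemma~\ref{lem_nec} this gives the classification.

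\begin{theorem}\label{thm_irred}
A type $(t_1,\dots,t_h)$ with $h\ge2$ is attained by an irreducible avsp of $\AG(d,2)$ if and only if it is admissible and $h\le d-1$.
\end{theorem}

\section{Classification of tight irreducible avsps}\label{sec_tight}

\subsection{Adding a dimension}

Two parts $B,C$ form a \emph{couple} if they are a skew pair, or if $D(C)$ is a hyperplane of $D(B)$. In the second case we call the couple \emph{nested}. The \emph{level} of the couple is that of $B$. The set $B\cup C$ consists of affinely independent cosets $S_1,\dots,S_k$ of $D(B)\cap D(C)$, where $k=4$ for a skew pair and $k=3$ for a nested couple. The \emph{cycle} over the couple consists of the $k$ flats
\[
 (S_i\times\{0\})\cup(S_{i+1}\times\{1\})\subseteq V\times\F_2,\qquad i\in\mathbb{Z}/k\mathbb{Z}.
\]
They partition $(B\cup C)\times\F_2$, and any two of them form a skew pair. If the couple has level $c$, then they have level $c+1$. Cycles with $k=3$ already appear, in another guise, in the recursive construction of \cite[Section~6]{BFIK}.

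\begin{lemma}\label{lem_cycle}
In a tight irreducible avsp $\cA$ of $V$, choose one or more disjoint couples with distinct levels less than $h$. Replace each couple by its cycle and every other part $U$ by $U\times\F_2$. The result is a tight irreducible avsp of $V\times\F_2$. A couple of level $c$ increases $w_c$ by $2$ if it is skew and by $1$ if it is nested; the other $w_i$ do not change.
\end{lemma}
\begin{proof}
A skew couple replaces $(t_c,t_{c+1})$ by $(t_c-2,t_{c+1}+4)$, and a nested one by $(t_c-1,t_{c+1}+2)$. This gives the last claim. The direction spaces in the cycle over $B,C$ intersect in $(D(B)\cap D(C))\times\{0\}$, so tightness is preserved.

Let $F$ be a closed flat containing at least two parts, and let $z=(0,1)\in V\times\F_2$. Suppose that $z\notin D(F)$. Then all parts in $F$ belong to cycles, so no two of them are parallel. By Lemma~\ref{lem_parity}(b), $F$ contains four parts of the same level. These form an entire cycle, whose union is invariant under $z$, a contradiction.

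Hence $F=F'\times\F_2$. If $F'$ meets a coset $S_i$ of a couple, then it contains $S_i$ and $S_{i+1}$, and so it contains the whole couple. Thus $F'$ is closed in $\cA$ and contains at least two parts. Therefore $F'=V$.
\end{proof}

We also need a starting point with many nested couples. In $\F_2^{h+1}$ consider, for $2\le c\le h$, the subcubes
\begin{align*}
 A_c&=\{x_0=0,\ x_2=\dots=x_{c-1}=0,\ x_c=1\},& A_*&=\{x_0=0,\ x_2=\dots=x_h=0\},\\
 C_c&=\{x_0=1,\ x_1=\dots=x_{c-2}=0,\ x_{c-1}=1\},& C_*&=\{x_0=1,\ x_1=\dots=x_{h-1}=0\}.
\end{align*}
They partition the space. Let $\cD_h$ be the avsp obtained by replacing the skew pair $(A_*,C_*)$ with one of its flips. Its type is $(0,2,\dots,2,4)$, that is, $w_1=\dots=w_{h-1}=2$. Each $(A_c,C_c)$ is a skew pair of level $c$. For $c<h$, the couples $(A_c,A_{c+1})$, $(C_c,C_{c+1})$, and $(A_c,C_{c+1})$ are nested.

\begin{lemma}\label{lem_D}
The avsp $\cD_h$ is tight and irreducible.
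\end{lemma}
\begin{proof}
No two parts are parallel, and those of level $h$ are lines. So $\cD_h$ is tight. By Lemma~\ref{lem_parity}(b), a closed flat $F$ with at least two parts contains all four parts of level $h$. Hence it contains $0$, $e_0$, and $e_1$, and therefore the point $e_0+e_1$ of $C_2$. So $C_2\subseteq F$ and $e_2,\dots,e_h\in D(F)$, and $F$ is the whole space.
\end{proof}

\subsection{The threshold}

\begin{theorem}\label{thm_range}
An admissible type is attained by a paired tight irreducible avsp of $\AG(d,2)$ whenever
\[
 h+1\le d\le 2+\sum_{c=1}^{h-1}\left\lceil\frac{w_c}{2}\right\rceil .
\]
\end{theorem}
\begin{proof}
We use induction on $d$. The case $d=h+1$ is Theorem~\ref{thm_min_dim}, so let $d\ge h+2$.

Suppose that some $w_c$ is at least $4$, and take the largest such $c$. Replace $w_c$ by $w_c-2$. This increases $t_c$ by $2$ and changes $t_{c+1}$ to $2(w_c-2)-w_{c+1}\ge1$. We get an admissible type with the same $h$, for which the upper bound on $d$ is smaller by one. By induction it is attained by a paired tight irreducible avsp of $\AG(d-1,2)$. Apply Lemma~\ref{lem_cycle} to one of its disjoint skew pairs of level $c$. The four new parts form two skew pairs, so the result is paired.

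Otherwise all $w_c$ lie in $\{2,3\}$. Let $I=\{c: w_c=3\}$. The assumption on $d$ says that $1\le d-h-1\le\#I$. Divide $I$ into $d-h-1$ nonempty classes. Starting from $\cD_h$, apply Lemma~\ref{lem_cycle} once for each class, to the nested couples $(A_c,C_{c+1})$ with $c$ in that class. Here and below, parts keep their names when they are multiplied by $\F_2$. We obtain a tight irreducible avsp with the required type and dimension.

It remains to check that it is paired. Set aside the flip of $(A_*,C_*)$ and consider level $c\ge2$. The part $A_c$ is still present exactly when $c\notin I$. If $c-1\notin I$, the only other part of level $c$ is $C_c$, and $(A_c,C_c)$ is a skew pair. If $c-1\in I$, the other parts of level $c$ are the three members of a cycle. One of them, say $U$, lies over $A_{c-1}$. Both $L(U)$ and $L(A_c)$ contain $L(A_{c-1})$ as a hyperplane, and they differ because $L(U)$ involves a new coordinate. So $U$ forms a skew pair with $A_c$, if $A_c$ is present. The remaining two members of the cycle form a skew pair as well.
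\end{proof}

\begin{theorem}\label{thm_main}
Let $d\ge3$. A type of size $r\ge2d-3$ is attained by a tight irreducible avsp of $\AG(d,2)$ if and only if it is admissible and $h\le d-1$.
\end{theorem}
\begin{proof}
Since $r\ge3$, we have $h\ge2$. Necessity is Lemma~\ref{lem_nec}. By \eqref{eq_size}, the upper bound in Theorem~\ref{thm_range} is at least $\lceil r/2\rceil+1\ge d$.
\end{proof}

\begin{proposition}\label{prop_sharp}
A tight irreducible avsp of $\AG(d,2)$ with $w_1=\dots=w_{h-1}=2$ exists only for $d=h+1$. Hence, for every $d\ge4$, Theorem~\ref{thm_main} becomes false if $2d-3$ is replaced by $2d-4$.
\end{proposition}
\begin{proof}
By irreducibility no two parts are parallel. Let $L_1,\dots,L_4$ be the spaces $L(U)$ of the four parts of level $h$. By Lemma~\ref{lem_parity}(a), each $L_i$ is the union of its intersections with the other three. If a binary vector space is the union of three proper subspaces, then these are distinct hyperplanes. It follows that $L_1+L_2$ has dimension $h+1$ and contains $L_3$ and $L_4$. In particular $d\ge h+1$.

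Suppose that $d>h+1$, and choose $v\ne0$ on which all forms in $L_1+L_2$ vanish. By tightness there is a part $U$ with $v\notin D(U)$; take one of greatest level $c$. Then $c<h$, so there is exactly one other part $U'$ of level $c$. Let $\ell\in L(U)$ with $\ell(v)=1$. This form is not constant on any part of level greater than $c$, so Lemma~\ref{lem_parity}(a) gives $\ell\in L(U')$. Such forms span $L(U)$. Hence $U$ and $U'$ are parallel, a contradiction.

For the last claim take $h=d-2$. The type is admissible and has size $2h=2d-4$.
\end{proof}

Theorem~\ref{thm_main} decides almost all types. By \eqref{eq_size}, at most $2^{2d}$ admissible types have size less than $2d-3$. On the other hand, we may choose any integers $0\le t_c\le 2^{c-1}/d$ for $2\le c\le d-2$ and use lines for the remaining points. This already gives $2^{d^2/2-O(d\log d)}$ admissible types.

\section{Tight irreducible avsps of small size}\label{sec_min}

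As in \cite{BFIK}, let $\sigma_2(n)$ be the minimum size of a tight irreducible avsp of $\AG(n-1,2)$. It is shown there that $\sigma_2(n)=4,6,7,8,10$ for $n=4,\dots,8$, and that $\sigma_2(n)\le\lfloor(3n-3)/2\rfloor$ in general. That bound misses the true value at $n=7$. The following one is better for all odd $n\ge7$, and it is attained for $n=6,7,8$.

\begin{proposition}\label{prop_sigma}
For all $n\ge6$ we have $\sigma_2(n)\le\lfloor 3n/2\rfloor-2$.
\end{proposition}
\begin{proof}
Let $h\ge3$. Starting from $\cD_h$, apply Lemma~\ref{lem_cycle} to one couple at a time: first to $(C_2,C_3)$, and then to $(A_c,C_{c+1})$ for $3\le c\le h-1$. Each of these $h-2$ steps adds one dimension and one part. We reach dimension $2h-1$ and size $3h-2$, which settles $n=2h$.

The three cosets of the couple $(C_2,C_3)$ are given by $(x_0,x_1,x_2)=(1,1,0)$, $(1,1,1)$, and $(1,0,1)$. So its cycle has a member of level $3$ on which $x_0$ and $x_2$ are constant. This member forms a nested couple with $A_2=\{x_0=0,x_2=1\}$. One more step gives dimension $2h$ and size $3h-1$, which settles $n=2h+1$.
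\end{proof}

Theorem~\ref{thm_main} gives every type listed in \cite[Section~4]{BFIK} except the one with eight solids in $\PG(6,2)$. That type arises from the proof above with $h=3$. We can also settle the next dimension, using the computer-assisted value of $\sigma_2(8)$.

\begin{corollary}
A type is attained by a tight irreducible avsp of $\AG(7,2)$ if and only if it is admissible, satisfies $h\le6$ and $r\ge10$, and is different from $(0,2,2,2,4)$.
\end{corollary}
\begin{proof}
Sizes $r\ge11$ are covered by Theorem~\ref{thm_main}, and sizes $r\le9$ are excluded by $\sigma_2(8)=10$. For $r=10$ the admissible sequences $(w_1,\dots,w_{h-1})$ are $(2,2,2,2)$, $(2,3,3)$, $(2,4,2)$, and $(2,2,4)$. The first is excluded by Proposition~\ref{prop_sharp}, and the second is realized by Theorem~\ref{thm_range}. For the last two, start from $\cD_4$ and apply Lemma~\ref{lem_cycle} to $(A_c,A_{c+1})$ and then to $(C_c,C_{c+1})$, with $c=2$ and $c=3$ respectively.
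\end{proof}

\section{Conclusion}\label{sec_concl}

Over $\F_2$, the only obstructions to irreducibility that can be read off from the type are pairs of points and minimum weight words of Reed--Muller codes. Tightness adds no further restriction once there are $2d-3$ parts. The following questions remain open.
\begin{enumerate}
\item Which admissible types of size at most $2d-4$ are attained by tight irreducible avsps of $\AG(d,2)$? Theorem~\ref{thm_range} gives some of them, but Section~\ref{sec_min} shows that it does not give all.
\item Is $\sigma_2(n)=\lfloor3n/2\rfloor-2$ for all $n\ge6$?
\item What replaces admissibility for $q>2$? Our flips use the fact that any two points of $\AG(d,2)$ form a line, so a different construction will be needed.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Agievich}
S.~Agievich, Bent rectangles, in: \emph{Boolean Functions in Cryptology and Information Security}, IOS Press, 2008, 3--22.

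\bibitem{AS}
F.~Akman and P.~Sissokho, A note on tight irreducible affine spreads, arXiv:2607.23411.

\bibitem{BFIK}
J.~Bamberg, Y.~Filmus, F.~Ihringer, and S.~Kurz, Affine vector space partitions, arXiv:2211.16561.

\bibitem{FHK}
Y.~Filmus, E.~A.~Hirsch, S.~Kurz, F.~Ihringer, A.~Riazanov, A.~V.~Smal, and M.~Vinyals, Irreducible subcube partitions, \emph{Electron. J. Combin.} 30(3) (2023), P3.29.

\bibitem{Heden}
O.~Heden, A survey of the different types of vector space partitions, \emph{Discrete Math. Algorithms Appl.} 4 (2012), 1250001.

\bibitem{KZ}
O.~Kullmann and X.~Zhao, Unsatisfiable hitting clause-sets with three more clauses than variables, arXiv:1604.01288.

\bibitem{MS}
F.~J.~MacWilliams and N.~J.~A.~Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{PS}
T.~Peitl and S.~Szeider, Are hitting formulas hard for resolution?, \emph{Discrete Appl. Math.} 337 (2023), 173--184.

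\bibitem{MinMax}
\emph{Irreducible subcube partitions: minimum and maximum size}, arXiv:2612.42118.

\end{thebibliography}

\end{document}
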